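\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On periodic and chaotic solutions of a coupled Duffing oscillator with balanced loss and gain of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hamiltonian system of Ghosh and Roy, in which a damped Duffing oscillator is coupled to an anti-damped oscillator, is studied for all values of its parameters. Perturbative and numerical work has indicated periodic motion in certain parameter regions, and chaos beyond a critical coupling. It is proved here that, for a hardening nonlinearity, every sufficiently high energy level contains a Smale horseshoe. This holds for any loss-gain strength and any non-zero coupling, symmetric or anti-symmetric, and the topological entropy exceeds $\log 2.9$ per oscillation. The result extends to a class of systems with space-dependent loss and gain on which no symmetry is imposed. The existence problem for periodic solutions of the nonlinear model is settled completely. They exist if and only if the nonlinearity is hardening or the linear couplings satisfy $\beta_1\beta_2>-\omega^4/3$, a criterion in which the loss-gain strength does not appear.
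\end{abstract}

\tableofcontents

\section{Introduction}

Two linearly coupled oscillators, one damped and the other anti-damped at the same rate, have bounded motion only in the unbroken $\PT$ phase \cite{ben}. Ghosh and Roy \cite{gr} introduced a nonlinear Hamiltonian generalization which is not $\PT$-symmetric. By linear stability analysis, multiple time-scales and numerical integration, they found periodic motion near the linearly stable equilibria. They also found numerical evidence of chaos when the coupling exceeds a critical value.

Similar perturbative and numerical studies have since been made of Van der Pol-Duffing oscillators \cite{rg}, and chaos has been reported in a Toda lattice with loss and gain \cite{toda}. The model of Ref. \cite{gr} with anti-symmetric coupling was suspected there, and stated in Ref. \cite{rg}, to have no periodic solution. The review \cite{review} conjectures that, in the absence of velocity-mediated coupling, periodic solutions require a $\PT$-symmetric linear part. On the other hand, Barashenkov and Gianfreda \cite{bg} found periodic states at arbitrarily large gain in the integrable amplitude equation of a different, $\PT$-symmetric, pair of oscillators. It seems that the literature contains neither a proof of chaos for the model of Ref. \cite{gr} nor a determination of the parameters for which it has periodic solutions.

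The purpose of this article is to supply both. The first objective is to prove chaos throughout the hardening regime. There is no critical coupling and no upper limit on the loss-gain strength, provided that the energy is large. The second objective is a necessary and sufficient condition for periodic solutions. This answers, for the present model, the question about such a criterion with which Ref. \cite{gr} ends.

The proof of chaos rests on a high-energy limit that contains no parameter. Several known ideas are used to analyze it. The use of $x$ as the independent variable in fourth-order equations is standard \cite{pt}. The variable $|\dot x|^{3/2}$ and the reduction to a twist map are taken from van den Berg and Vandervorst \cite{vv}. The relation between twist, sign changes and braids is developed in Refs. \cite{ang,gvv}, and the argument for orbits of prime period is due to Boyland; see Ref. \cite{boy}. The closest precedent is the work of van den Berg and Lessard \cite{vl}, where one periodic orbit, verified by computer, forces chaos in the Swift-Hohenberg equation. The main new step here is an analytic construction of a forcing orbit, by means of two cubic comparison functions and a virial identity. No numerical integration is used.

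The article is organized as follows. The model and the theorems are stated in Sec. 2, and the softening nonlinearity is treated in Sec. 3. An orbit of period five of the high-energy limit is constructed in Sec. 4. Chaos is deduced from it in Sec. 5. The results are discussed in Sec. 6, and two polynomial inequalities are verified in Appendix-I.

\section{The Model}

The equations of motion of Ref. \cite{gr} are
\begin{equation}
\ddot x+2\gamma\dot x+\omega^2x+\beta_1y+gx^3=0,\qquad
\ddot y-2\gamma\dot y+\omega^2y+\beta_2x+3gx^2y=0,
\label{orig}
\end{equation}
and the conserved Hamiltonian has the value
\[
H=\dot x\dot y+\omega^2xy+\tfrac12(\beta_2x^2+\beta_1y^2)+gx^3y .
\]
It is assumed throughout that $\omega>0$, that the system is nonlinear ($g\ne0$), and that the Duffing oscillator does not decouple ($\beta_1\neq0$). The real numbers $\gamma$ and $\beta_2$ are arbitrary.

\subsection{Scale transformation}

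The substitutions $t\to t/\omega$, $x\to\omega|g|^{-1/2}x$, $y\to\omega^3|g|^{-1/2}\beta_1^{-1}y$ give
\begin{equation}
\ddot x+2\Gamma\dot x+f(x)+y=0,\qquad
\ddot y-2\Gamma\dot y+f'(x)y+\kappa x=0,
\label{model}
\end{equation}
where
\[
f(x)=x+\operatorname{sgn}(g)\,x^3,\qquad \Gamma=\frac{\gamma}{\omega},\qquad \kappa=\frac{\beta_1\beta_2}{\omega^4}.
\]
Symmetric and anti-symmetric coupling correspond to $\kappa>0$ and $\kappa<0$. The word energy will always refer to
\[
E=\dot x\dot y+yf(x)+\tfrac12y^2+\tfrac12\kappa x^2=|g|\beta_1\omega^{-6}H .
\]
Eliminating $y=-(\ddot x+2\Gamma\dot x+f)$ gives the equivalent equation
\begin{equation}
x^{(4)}+(2f'-4\Gamma^2)\ddot x+f''\dot x^2+W'(x)=0,\qquad W=\tfrac12\left(f^2-\kappa x^2\right).
\label{fourth}
\end{equation}

\subsection{$\PT$-symmetry}

All terms odd in $\Gamma$ have cancelled in Eq. (\ref{fourth}). Hence Eq. (\ref{model}) is invariant under
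\begin{equation}
x(t)\to x(-t),\qquad y(t)\to y(-t)+4\Gamma\dot x(-t).
\label{hidden}
\end{equation}
The cancellation is the one familiar from detailed balance in the Onsager-Machlup action \cite{om}. The transformation (\ref{hidden}) mixes positions with velocities, so it lies outside the class of $\PT$ transformations excluded in Ref. \cite{gr}. The model therefore has a hidden time-reversal symmetry. To show that chaos does not depend on it, Theorem \ref{chaos} is formulated for a wider class of systems.

\subsection{Statement of the results}

Consider
\begin{equation}
\begin{aligned}
&\ddot x+2\Gamma(x,y)\dot x+\partial_yV=0,\qquad
\ddot y-2\Gamma(x,y)\dot y+\partial_xV=0,\\
&V=x^3y+\tfrac12y^2+V_1(x,y).
\end{aligned}
\label{general}
\end{equation}
These equations follow from the Lagrangian $\dot x\dot y+a(x,y)\dot y-V$ with $\partial_xa=2\Gamma$, and they conserve $E=\dot x\dot y+V$. The functions $\Gamma$ and $V_1$ are assumed to be smooth and to satisfy
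\begin{equation}
\Gamma=o(r),\quad V_1=o(r^6),\quad \partial_xV_1=o(r^5),\quad \partial_yV_1=o(r^3)
\quad\text{as } r=|x|+|y|^{1/3}\to\infty .
\label{growth}
\end{equation}
For $g>0$, Eq. (\ref{model}) is the case of constant $\Gamma$ and $V_1=xy+\kappa x^2/2$.

A \emph{horseshoe} means a locally maximal, transitive, uniformly hyperbolic invariant Cantor set. It contains infinitely many hyperbolic periodic orbits, with transverse homoclinic orbits.

\begin{theorem}\label{chaos}
Under condition (\ref{growth}) there is an $E_0$ such that, on every energy level $E\ge E_0$ of Eq. (\ref{general}), the Poincar\'e map from one maximum of $x$ to the next has a horseshoe of topological entropy greater than $\log 2.9$. In particular, this holds for Eq. (\ref{orig}) with any $g>0$, $\beta_1\ne0$, $\beta_2$ and $\gamma$.
\end{theorem}

\begin{theorem}\label{periodic}
Let $g\neq0$ and $\beta_1\ne0$. For every $\gamma$, Eq. (\ref{orig}) has a non-constant periodic solution if and only if
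\[
g>0\qquad\text{or}\qquad \beta_1\beta_2>-\frac{\omega^4}{3}.
\]
\end{theorem}

The case $g>0$ of Theorem \ref{periodic} follows from Theorem \ref{chaos}. The case $g<0$ is proved in the next section.

\section{Periodic Solutions for a Softening Nonlinearity}

In this section $f=x-x^3$, so that $W'=x(1-\kappa-4x^2+3x^4)$.

\subsection{Existence for $\kappa>-1/3$}

Let $-1/3<\kappa<1$ and put $S=\sqrt{1+3\kappa}\in(0,2)$. There is an equilibrium with $x_0^2=(2-S)/3$, at which $W''(x_0)=-4Sx_0^2<0$. Its characteristic equation
\[
\lambda^4+\left(2f'(x_0)-4\Gamma^2\right)\lambda^2+W''(x_0)=0
\]
has one non-zero real pair and one non-zero imaginary pair of roots for every $\Gamma$. By the Lyapunov centre theorem, a family of periodic orbits emanates from any such equilibrium of an analytic Hamiltonian.

Next let $\kappa>0$. Eq. (\ref{fourth}) is the Euler-Lagrange equation of
\[
J[x]=\int_0^T\left[\tfrac12\ddot x^2+(2\Gamma^2-1+3x^2)\dot x^2+W(x)\right]dt
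\]
on the space of $H^2_{\rm loc}$ functions with $x(t+T)=-x(t)$. On this space
\[
\int\dot x^2=-\int x\ddot x\le\int\left(\tfrac14\ddot x^2+x^2\right).
\]
Since $W\ge2x^2-C$ for some constant $C$, the functional is coercive. It is weakly lower semicontinuous, because $H^2[0,T]$ embeds compactly in $C^1[0,T]$. It therefore has a minimizer. The integrand is even in $(x,\dot x,\ddot x)$, so the minimizer is a smooth solution of Eq. (\ref{fourth}) on the whole line.

Take a test function equal to $1$ on $[1,T-1]$, with a fixed odd transition on $[-1,1]$. Since $W(1)=-\kappa/2$, it has $J=C'-\kappa(T-2)/2$ with $C'$ independent of $T$. For large $T$ this is less than $J[0]=0$. The minimizer is then non-zero and anti-periodic, hence non-constant and periodic.

\subsection{Non-existence for $\kappa\le-1/3$}

Put $\psi(x)=(2x-3x^3)/\sqrt3$ and
\[
N=\dot x\ddot x-x\,x^{(3)}-(2-4\Gamma^2-6x^2)x\dot x+2\psi(x)\dot x .
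\]
By Eq. (\ref{fourth}), the time derivative of the first three terms is
\[
\ddot x^2+(4\Gamma^2-2+12x^2)\dot x^2+x^2(1-\kappa-4x^2+3x^4).
\]
Adding $2\psi\ddot x+2\psi'\dot x^2$ and using $\psi^2=x^2(\frac43-4x^2+3x^4)$ gives
\[
\dot N=(\ddot x+\psi)^2-\left(\kappa+\tfrac13\right)x^2+
\left[4\Gamma^2+\left(\tfrac4{\sqrt3}-2\right)+\left(12-6\sqrt3\right)x^2\right]\dot x^2 .
\]
The square bracket is strictly positive, and the other two terms are non-negative for $\kappa\le-1/3$. Integration over a period forces $\dot x\equiv0$, and then $y=-f(x)$ is constant too. This proves Theorem \ref{periodic} for $g<0$.

\section{The High-Energy Limit}

It will be seen in Sec. 5.4 that Eq. (\ref{general}) reduces at high energy to
\begin{equation}
\ddot x=-x^3-y,\qquad \ddot y=-3x^2y,\qquad E=\dot x\dot y+x^3y+\tfrac12y^2 .
\label{limit}
\end{equation}
This system is invariant under $t\to-t$, under $(x,y)\to(-x,-y)$, and under the scaling $(x(t),y(t))\to(sx(st),s^3y(st))$. The scaling multiplies $E$ by $s^6$, so all positive energies are equivalent. Unless stated otherwise, the energy is fixed at
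\[
E=\tfrac58 .
\]
Direct differentiation gives the virial identity
\begin{equation}
\dot G=\tfrac52y^2-E,\qquad G=x\dot y-2\dot xy .
\label{virial}
\end{equation}

\subsection{The map between turning points}

At a point with $\dot x=0$, the energy relation gives $\ddot x^2=(x^3+y)^2=2E+x^6>0$. Thus every turning point is non-degenerate, with $y>0$ at a maximum of $x$ and $y<0$ at a minimum. The motion between consecutive turning points will be called a \emph{lap}.

On a lap, $y$ and $w=\dot x^2$ are functions of $x$. With primes denoting $d/dx$, they satisfy
\begin{equation}
w'=-2x^3-2y,\qquad wy'+x^3y+\tfrac12y^2=E .
\label{lap}
\end{equation}
Eliminating $y$ gives $ww''-\frac14w'^2=-(6x^2w+x^6+2E)$. Hence $\rho=w^{3/4}$ satisfies
\begin{equation}
\rho''=-\tfrac92x^2\rho^{-1/3}-\tfrac34(x^6+2E)\rho^{-5/3}.
\label{rho}
\end{equation}
The right-hand side is negative, even in $x$, and strictly increasing in $\rho$.

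\begin{lemma}\label{finite}
Every turning point is followed, and preceded, by another one in finite time.
\end{lemma}

\begin{proof}
By symmetry it suffices to go forward from a minimum. Let $x$ increase to $b\le\infty$ on the maximal interval where $\dot x>0$. The function $\rho$ is positive and concave. If $b=\infty$, then $\rho\le Cx$ for large $x$, so $\rho''\le-cx^{13/3}$ with $c>0$. This contradicts $\rho>0$, and hence $b<\infty$.

Concavity now gives $\rho\ge c(b-x)$ near $b$ for some $c>0$, so the elapsed time $\int\rho^{-2/3}dx$ is finite. While $x$ is bounded, $y$ obeys a linear equation with a bounded coefficient, and the solution cannot blow up. By maximality $\dot x=0$ at $x=b$.
\end{proof}

The states at which $x$ has a maximum form a plane, with coordinates $(u,p)=(x,\dot y)\in\R^2$ and $y=\sqrt{2E+u^6}-u^3$. Let $\Phi$ be the flow to the next minimum followed by a change of sign of all four variables. By Lemma \ref{finite} and transversality, $\Phi$ is an analytic diffeomorphism of $\R^2$. It preserves $du\wedge dp$, which is the restriction of the symplectic form $dx\wedge d\dot y+dy\wedge d\dot x$. Its square is the map from one maximum to the next.

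Write $(u_n,p_n)=\Phi^n(u_0,p_0)$. The successive turning values of $x$ are $(-1)^nu_n$. If $U$ is the first component of $\Phi$, time reversal gives
\begin{equation}
u_{n+1}=U(u_n,p_n),\qquad u_{n-1}=U(u_n,-p_n).
\label{rev}
\end{equation}

\begin{lemma}\label{twist}
(a) $U(u,p)$ is strictly increasing in $p$.

(b) If a lap has end points $-a<0<c$, then $y|_{x=0}>0$ implies $a>c$, and $y|_{x=0}<0$ implies $a<c$.
\end{lemma}

\begin{proof}
Suppose that two solutions of Eq. (\ref{rho}) have the same limit at $x_0$, and that $\rho_2>\rho_1$ immediately on one side of $x_0$. Their difference is strictly convex as long as it is positive, so it keeps growing with the distance from $x_0$. Therefore $\rho_1$ reaches zero strictly before $\rho_2$ does.

For (a), a maximum has $\ddot x=-z$ and $x^{(3)}=-p$, where $z=\sqrt{2E+u^6}$. Taylor expansion in time gives, with $s=u-x$,
\[
w=2zs+\tfrac23zp\,(2s/z)^{3/2}+O(s^2).
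\]
A larger $p$ thus gives a larger $\rho$ near $x=u$, and hence a longer lap. For (b), compare $\rho(x)$ with the solution $\rho(-x)$ at $x_0=0$, using $w'(0)=-2y(0)$.
\end{proof}

By part (a), an orbit is determined by two consecutive values $u_n,u_{n+1}$. Reversing the sequence $(u_n)$ gives the sequence of another orbit. It follows that
\begin{equation}
u_i=u_j\ \text{ with }\ j-i\in\{1,2\}\quad\Longrightarrow\quad u_n=u_{i+j-n}\ \text{ for all } n .
\label{reflect}
\end{equation}

\subsection{Two estimates}

Two pairs of comparison functions are defined by
\begin{align*}
100\,y_1&=-36+87x-15x^2+14x^3,&100\,w_1&=62+72x-87x^2+10x^3-57x^4,\\
100\,y_2&=-74+40x-15x^2+18x^3,&100\,w_2&=88.9375+148x-40x^2+10x^3-59x^4 .
\end{align*}
All terminating decimals in this article are exact. Both pairs satisfy $w_j'=-2x^3-2y_j$ and $y_j'>0$. Further,
\begin{align*}
y_1(1)&=\tfrac12,& w_1(1)&=0,& y_1'(1)&=0.99,& w_1(-\tfrac12)&=-0.005625,\\
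y_2(-\tfrac12)&=-1,& w_2(-\tfrac12)&=0,& y_2'(-\tfrac12)&=0.685,& y_2(1)&=-0.31 .
\end{align*}
The function $w_2$ is concave with $w_2(1)>0$, so it is positive on $(-\frac12,1]$. It is shown in Appendix-I that the defects $D_j=w_jy_j'+x^3y_j+\frac12y_j^2-\frac58$ satisfy
\begin{equation}
D_1<0\ \text{ on }[-\tfrac12,1),\qquad D_2>0\ \text{ on }(-\tfrac12,1].
\label{defect}
\end{equation}

\begin{lemma}\label{short}
$U(1,0)<\frac12$.
\end{lemma}

\begin{proof}
The lap starts from rest at $(x,y)=(1,\frac12)$, with $\ddot x=\ddot y=-\frac32$. Its initial slope $dy/dx$ is therefore $1>y_1'(1)$, and $y<y_1$ just to the left of $x=1$. As long as this inequality persists,
\[
w-w_1=2\int_x^1(y-y_1)\,dx<0 .
\]
Suppose that $y=y_1$ occurs for the first time at an interior point of the lap with $x\ge-\frac12$. There $y'\le y_1'$ and $0<w<w_1$, so $wy'<w_1y_1'$. Eq. (\ref{lap}) then gives $D_1>0$, contrary to (\ref{defect}). Consequently, if the lap reached $x=-\frac12$, it would have $w(-\frac12)<w_1(-\frac12)<0$. This is impossible.
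\end{proof}

\begin{lemma}\label{long}
If $u_n=\frac12$ and $p_n\ge0$, then $1<u_{n+1}<u_{n+2}$.
\end{lemma}

\begin{proof}
After a change of sign, the lap ascends from $x=-\frac12$, $y=-1$, $\dot y=-p_n\le0$ to a maximum at $x=c=u_{n+1}$.

\emph{Step 1: the lap passes $x=1$.} Initially $y<y_2$. This is clear if $p_n>0$. If $p_n=0$, it holds because the initial slope is $\ddot y/\ddot x=\frac23<0.685$. As long as $y<y_2$, Eq. (\ref{lap}) gives $w>w_2$. At a first contact $y=y_2$ with $x\le1$, one would have $y'\ge y_2'>0$, hence $wy'>w_2y_2'$ and $D_2<0$. This is excluded by (\ref{defect}). Since $w>w_2>0$, the lap cannot end in $(-\frac12,1]$ either. Thus $c>1$ and $y|_{x=1}<-0.31$.

\emph{Step 2: a lower bound for $G$.} At the end of the lap $y>0$. Let $t_1$ be the last time in the lap at which $y=-0.3$, and put $x_1=x(t_1)>1$ and $v=\dot x(t_1)>0$. The energy relation gives
\[
v\dot y(t_1)=0.625+0.3x_1^3-0.045>0.88 .
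\]
Therefore
\[
G(t_1)>\frac{0.88}{v}+0.6\,v\ge2\sqrt{0.528}>1.45 .
\]

\emph{Step 3: an upper bound for the time.} On $[x_1,c]$ one has $y\ge-0.3$, so
\[
w=\frac{c^4-x^4}2+2\int_x^cy\,dx\ge(c-x)\left[\frac{(c+1)(c^2+1)}2-0.6\right]\ge1.4\,c^2(c-x).
\]
The last step holds because, with $d=c-1$, the bracket is $1.4+3d+2d^2+\frac12d^3$. The time from $t_1$ to the maximum is thus at most $2\sqrt d/(\sqrt{1.4}\,c)<1.7\sqrt d/c$.

Let $t_2$ be the first time after the maximum at which $xy=0$. It lies inside the next lap, because $y<0$ at the end of that lap. Between the maximum and $t_2$, both $x$ and $y$ are non-negative, so $w\ge(c^4-x^4)/2$. This part of the motion lasts at most
\[
\frac{\sqrt2}{c}\int_0^1\frac{ds}{\sqrt{1-s^4}}<\frac{1.86}{c},
\]
the classical lemniscate integral being $1.3110\ldots$. Altogether
\[
t_2-t_1<\frac{1.7\sqrt d+1.86}{1+d}<2.2,
\]
since $2.2s^2-1.7s+0.34$ has negative discriminant.

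\emph{Step 4: conclusion.} Eq. (\ref{virial}) gives $\dot G\ge-\frac58$, and hence $G(t_2)>1.45-1.375>0$. Suppose that $y(t_2)=0$. Then $\dot x\dot y=E$ and $\dot x<0$ imply $\dot y<0$, so $G(t_2)=x\dot y\le0$, a contradiction. Thus $x(t_2)=0$ and $y(t_2)>0$. Lemma \ref{twist}(b) gives $u_{n+2}>c$.
\end{proof}

\subsection{An orbit of period five}

\begin{proposition}\label{five}
The map $\Phi$ has an orbit of period five with
\[
(u_0,u_1,u_2,u_3,u_4)=(B,A,C,C,A),\qquad A<B<C .
\]
\end{proposition}

\begin{proof}
Consider the orbits with $(u_0,p_0)=(b,0)$. They satisfy $u_{-n}=u_n$, and each $u_n$ is continuous in $b$.

By Lemmas \ref{short} and \ref{long}, $U(\frac12,0)>1$ and $U(1,0)<\frac12$. Let $b_*$ be the largest $b\in(\frac12,1)$ with $u_1=\frac12$. There $p_1>0$, since otherwise Eq. (\ref{rev}) and Lemma \ref{long} would give $b_*=U(\frac12,-p_1)>1$. Lemma \ref{long} now shows that, at $b=b_*$,
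\begin{equation}
u_1<u_0<u_2<u_3 .
\label{order}
\end{equation}

\emph{The inequality $u_1<u_0$ holds for all $b\ge b_*$.} It holds on $[b_*,1]$ by the choice of $b_*$, so it suffices to exclude $u_1=b$ for $b\ge1$. In that case the first lap would run from $b$ to $-b$, and Lemma \ref{twist}(b) would give $y=0$ at $x=0$. This is the only zero of $y$ in the lap, because $\dot x\dot y=E>0$ at every zero. Before it, $y$ is positive and concave in time, and decreases from
\[
y|_{t=0}=\sqrt{5/4+b^6}-b^3\le\tfrac12 .
\]
Eq. (\ref{virial}) then shows that $G$ strictly decreases. But $G$ vanishes both at $t=0$ and at $x=y=0$, a contradiction.

\emph{The ordering (\ref{order}) fails for large $b$.} Rescale the solution so that it starts from rest at $x=1$, $y=k$. Its energy is then $k+k^2/2$, and $k\to0^+$ as $b\to\infty$. The first lap converges to the lap of $\ddot x=-x^3$ from $1$ to $-1$. The linear equation for $y$ gives $y=O(k)$ on this lap, so $\dot G<0$ there for small $k$. Hence $G$ is negative at the end of the lap. In the original scale this means $u_1p_1<0$, with $u_1>0$. Thus $p_1<0$, and
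\[
u_2=U(u_1,p_1)<U(u_1,-p_1)=u_0 .
\]

Let $B$ be the smallest $b>b_*$ at which (\ref{order}) fails. There $u_1<u_0\le u_2\le u_3$, with at least one equality. If $u_0=u_2$, then (\ref{reflect}) gives $u_3=u_{-1}=u_1<u_2$, which is impossible. Hence $u_1<u_0<u_2=u_3$. By (\ref{reflect}), $u_{n+5}=u_{-n}=u_n$, which is the stated pattern.
\end{proof}

\section{Chaotic Dynamics}

\subsection{Results from surface dynamics}

The following published results will be used.

\begin{itemize}
\item[(T)] \emph{Nielsen-Thurston theory} \cite{flp,fm}. An orientation-preserving homeomorphism of the sphere which permutes at least four marked points is isotopic, relative to them, to a map that is of finite order, reducible or pseudo-Anosov. A pseudo-Anosov map with dilatation $\lambda>1$ is a finite-to-one factor of a mixing subshift of finite type with entropy $\log\lambda$.

\item[(HS)] \emph{Ham and Song} \cite{hs}. A pseudo-Anosov braid on five strands has dilatation at least $1.72208\ldots$, the largest root of $\lambda^4-\lambda^3-\lambda^2-\lambda+1$.

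\item[(H)] \emph{Handel} \cite{handel}. If a homeomorphism $h$ of a closed surface $M$ is homotopic to a pseudo-Anosov map $\phi$, there are a compact $h$-invariant set $Y$ and a continuous surjection $\pi:Y\to M$ with $\pi\circ h=\phi\circ\pi$.

\item[(K)] \emph{Katok} \cite{katok}, in the form of Theorem S.5.9 of Ref. \cite{kh}, combined with the variational principle and Ruelle's inequality. If a smooth diffeomorphism of a closed surface has a compact invariant set with entropy greater than $h_0>0$, then every neighbourhood of that set contains a horseshoe with entropy greater than $h_0$.
\end{itemize}

Statement (K) also applies to a smooth embedding of a closed disc in the plane, when the invariant set lies in the interior. Indeed, such an embedding extends to a diffeomorphism of the sphere. The proof of (HS) is computer-aided. It is needed only for the constant $2.9$, and positivity of the entropy is independent of it.

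\subsection{The braid type of the orbit}

Let $z_0,\dots,z_4$ be the orbit of Proposition \ref{five}. Extend $\Phi$ to a homeomorphism of the sphere by $\Phi(\infty)=\infty$.

\begin{lemma}\label{pa}
The isotopy class of $\Phi$ relative to $\{z_0,\dots,z_4,\infty\}$ is pseudo-Anosov.
\end{lemma}

\begin{proof}
Suppose that the class is reducible. Each reducing curve bounds a disc in the plane containing two, three or four of the $z_i$. The innermost such discs are disjoint and are permuted. Since the $z_i$ form a single cycle, these discs divide them into blocks of equal size. This is impossible, because five is prime.

To exclude finite order, the winding of pairs of points is computed. For $z\ne z'$ write $z'-z=R(\sin\theta,\cos\theta)$ with $R>0$ and $\theta\in\R$. Following this vector along an isotopy from the identity to $\Phi$ defines the angle $\theta^+$ of $\Phi(z')-\Phi(z)$. This lifts the action on pairs to a homeomorphism of the space of triples $(z,R,\theta)$. The lift commutes with the operation of exchanging $z,z'$ and adding $\pi$ to $\theta$.

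On the connected set $\{\theta=0\}$, Lemma \ref{twist}(a) gives $\sin\theta^+>0$. After adding full rotations to the isotopy, $0<\theta^+<\pi$ on this set. The set $\{\theta^+\le0\}$ is connected, misses $\{\theta=0\}$, and contains points with $\theta<0$. It therefore lies in $\{\theta<0\}$. Similarly, $\{\theta^+\ge\pi\}$ lies in $\{\theta>0\}$. Thus, for every integer $m$,
\[
\theta\ge m\pi\ \Rightarrow\ \theta^+>m\pi,\qquad
\theta\le m\pi\ \Rightarrow\ \theta^+<(m+1)\pi .
\]
It follows that, between consecutive non-zero values of $u_n'-u_n$, the integer part of $\theta/\pi$ increases by one if the sign changes and is unchanged otherwise. For a periodic pair, the total increase of $\theta$ is therefore $\pi$ times the cyclic number of sign changes, zeros being omitted.

For the pairs $(z_0,z_1)$ and $(z_0,z_2)$, Proposition \ref{five} gives the signs
\[
u_{n+1}-u_n:\ (-,+,0,-,+),\qquad u_{n+2}-u_n:\ (+,+,-,-,0).
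\]
These have four and two cyclic sign changes. Under $\Phi^5$, the first pair thus makes two full turns and the second makes one. If the class had finite order, the braid of some $\Phi^{5j}$, $j\ge1$, would be a power of the full twist \cite{fm}, in which all pairs wind equally. This is a contradiction, and (T) completes the proof.
\end{proof}

\subsection{A horseshoe for the limit system}

The plane is not compact, so it must be shown that the entropy is carried by a bounded set.

\begin{proposition}\label{horse}
The map $\Phi$ has a horseshoe $\Lambda\subset\R^2$ with entropy greater than $\log1.71$.
\end{proposition}

\begin{proof}
The double cover of the sphere branched at the six marked points is a closed surface $M$ of genus two. The map $\Phi$ lifts to a homeomorphism $h$ of $M$, which fixes the single point $q$ above $\infty$. The isotopy of Lemma \ref{pa} lifts too. Hence $h$ is isotopic to a pseudo-Anosov map $\phi$ with the same dilatation as the braid, and this exceeds $1.72$ by (HS).

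Take $Y$ and $\pi$ from (H). If $q\notin Y$, put $Z=Y$. If $q\in Y$, then $\pi(q)$ is a fixed point of $\phi$, and its symbolic codes are finitely many periodic sequences. Forbid all words of length $n$ that occur in these sequences. The entropy of the resulting subshift tends to that of $\phi$ as $n\to\infty$. For large $n$, its image is a compact $\phi$-invariant set which avoids $\pi(q)$ and has entropy greater than $\log1.71$. Let $Z$ be the preimage of this set under $\pi$.

In both cases $Z$ is compact and invariant, avoids $q$, and has entropy greater than $\log1.71$. Its projection is a compact invariant subset of $\R^2$. The entropy is unchanged, because the projection is at most two-to-one. Statement (K), applied on a large disc, gives $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{chaos}}

Let $E$ now denote the large energy of Eq. (\ref{general}), and put
\[
\epsilon=\left(\frac{5}{8E}\right)^{1/6},\qquad x=\frac X\epsilon,\qquad y=\frac Y{\epsilon^3},\qquad t=\epsilon\tau .
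\]
The equations of motion and the energy relation become
\begin{align*}
&X_{\tau\tau}+2\epsilon\Gamma X_\tau+X^3+Y+\epsilon^3\partial_yV_1=0,\\
&Y_{\tau\tau}-2\epsilon\Gamma Y_\tau+3X^2Y+\epsilon^5\partial_xV_1=0,\\
&X_\tau Y_\tau+X^3Y+\tfrac12Y^2+\epsilon^6V_1=\tfrac58,
\end{align*}
where $\Gamma$, $V_1$ and its derivatives are evaluated at $(X/\epsilon,Y/\epsilon^3)$. By (\ref{growth}), every term containing $\epsilon$ tends to zero uniformly on compact sets. The solutions therefore converge to those of Eq. (\ref{limit}), uniformly on compact families of orbit segments.

Fix a closed disc $\mathcal D$ in the $(u,p)$ plane with $\Lambda$ in its interior. At $X_\tau=0$, the $Y$-derivative of the energy is $X^3+Y+\epsilon^3\partial_yV_1$. This is positive near the section of the limit system. For small $\epsilon$, the nearby maxima of $X$ thus form a smooth graph over $\mathcal D$ in the coordinates $(X,Y_\tau)$. The same holds over a neighbourhood of $\Phi^2(\mathcal D)$.

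The acceleration $X_{\tau\tau}$ also converges uniformly. Hence the turning points remain non-degenerate and no new ones appear. The map to the next maximum is consequently a smooth embedding $\Psi_\epsilon:\mathcal D\to\R^2$, and $\Psi_\epsilon\to F=\Phi^2$ uniformly.

Uniform convergence suffices, by the following standard shadowing argument. The entropy of $F$ on $\Lambda$ exceeds $2\log1.71>\log2.9$. Choose $\eta>0$ so that the maximal number of $(n,3\eta)$-separated orbits in $\Lambda$ grows at an exponential rate greater than $\log2.9$.

For any $F$-orbit $(\zeta_n)$ in $\Lambda$, hyperbolicity implies that the operator
\[
(L\xi)_n=\xi_{n+1}-DF(\zeta_n)\xi_n
\]
is invertible on bounded sequences. Its inverse has an exponentially decaying kernel and norm at most $K$, uniformly in the orbit. Choose $\delta\le\eta$ so small that the closed $\delta$-neighbourhood of $\Lambda$ lies in the interior of $\mathcal D$, and
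\[
|F(\zeta+\xi)-F(\zeta)-DF(\zeta)\xi|\le\frac{\delta}{2K}\qquad(\zeta\in\Lambda,\ |\xi|\le\delta).
\]
For all sufficiently small $\epsilon$, one has $|\Psi_\epsilon-F|\le\delta/(2K)$ on $\mathcal D$. The map
\[
\xi\mapsto L^{-1}\big(\Psi_\epsilon(\zeta_n+\xi_n)-F(\zeta_n)-DF(\zeta_n)\xi_n\big)_{n\in\mathbb Z}
\]
then sends the set $\{\sup_n|\xi_n|\le\delta\}$ into itself. In the product topology this set is compact and convex, and the map is continuous. The Schauder-Tychonoff theorem gives a fixed point, for which $(\zeta_n+\xi_n)$ is an orbit of $\Psi_\epsilon$.

Every orbit in $\Lambda$ is thus followed within distance $\delta$ by an orbit of $\Psi_\epsilon$. Orbits that are $(n,3\eta)$-separated give rise to orbits that are $(n,\eta)$-separated. Consequently, the compact set of points whose full $\Psi_\epsilon$-orbit stays within $\delta$ of $\Lambda$ has entropy greater than $\log2.9$. Statement (K) gives the required horseshoe. This holds for all small $\epsilon$, that is, for all large $E$. Theorem \ref{chaos} is proved, and with it the remaining case of Theorem \ref{periodic}. \qed

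\section{Conclusions \& Discussions}

The hardening coupled Duffing oscillator has been proved to be chaotic at all sufficiently high energies, for every loss-gain strength and every coupling with $\beta_1\neq0$. Each such energy level contains infinitely many periodic orbits. For the softening oscillator, periodic solutions exist exactly when $\beta_1\beta_2>-\omega^4/3$. The thresholds observed in Ref. \cite{gr} therefore describe the motion from particular initial conditions near the equilibria. They do not mark the appearance of chaos, or the disappearance of periodic orbits, in the system as a whole.

Anti-symmetric coupling does allow periodic solutions, contrary to the statement in Ref. \cite{rg}. This also bears on the conjecture of Ref. \cite{review}. Let $\Gamma\ne0$, and suppose that a real linear involution $\mathcal P$ of the $(x,y)$ plane, combined with $t\to-t$, preserves the linear part of Eq. (\ref{model}). It must anticommute with ${\rm diag}(1,-1)$, so $\mathcal P(x,y)=(ay,x/a)$. The coupling terms then require $a^2\kappa=1$. The linear part is thus not $\PT$-symmetric for $\kappa\le0$, although periodic solutions exist there whenever $g>0$ or $\kappa>-1/3$. The conjecture is therefore false as a necessary condition for periodic solutions. A version restricted to stable solutions is not affected.

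Some questions remain open. The periodic orbits in the horseshoes are unstable, and the existence of stable ones at large loss-gain strength has not been decided. The energy $E_0$ has not been estimated, so no claim is made about the particular low-energy trajectories computed in Ref. \cite{gr}. The parameters for which the softening model is chaotic also remain to be determined.

\section{Appendix-I: Proof of the inequalities (\ref{defect})}

The coefficients of the terms of $10^4D_j$ are listed below. The totals include the constant $-6250$.
\[
\begin{array}{l|rrrrrrr}
 &1&x&x^2&x^3&x^4&x^5&x^6\\ \hline
10^4w_1y_1'&5394&4404&-7125&6504&-8913&2130&-2394\\
10^4x^3y_1&0&0&0&-3600&8700&-1500&1400\\
10^4y_1^2/2&648&-3132&4324.5&-1809&1330.5&-210&98\\ \hline
10^4D_1&-208&1272&-2800.5&1095&1117.5&420&-896\\ \hline\hline
10^4w_2y_2'&3557.5&3251.875&-1237.375&9592&-4820&2310&-3186\\
10^4x^3y_2&0&0&0&-7400&4000&-1500&1800\\
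10^4y_2^2/2&2738&-2960&1910&-1932&832.5&-270&162\\ \hline
10^4D_2&45.5&291.875&672.625&260&12.5&540&-1224
\end{array}
\]

\noindent\textbf{The first defect.} One has $10^4D_1=-(1-x)Q$, where
\begin{align*}
Q&=208-1064x+1736.5x^2+641.5x^3-476x^4-896x^5\\
&=150x^5+(1-x)\left(208-856x+880.5x^2+1522x^3+1046x^4\right).
\end{align*}
\begin{itemize}
\item On $[-\frac12,0]$, the first form gives $Q\ge208+(1736.5-320.75-119)x^2>0$.
\item On $[0,\frac15]$, the quartic in the second form is at least $208-856x>0$.
\item On $[\frac15,1]$, the inequality $x^3\ge x^2/5$ shows that the quartic is at least $208-856x+1184x^2$. This is positive, since $856^2<4\cdot208\cdot1184$.
\end{itemize}
Hence $D_1<0$ on $[-\frac12,1)$.

\medskip
\noindent\textbf{The second defect.} On $[0,1]$, the only negative term of $10^4D_2$ is $-1224x^6$. The terms of degrees one to three add up to at least $1224.5x^6$, so $D_2>0$ there. On $(-\frac12,0]$, use the factorization
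\[
10^4D_2=(1+2x)\left(45.5+200.875x+270.875x^2-281.75x^3+576x^4-612x^5\right).
\]
The last three terms in the second factor are non-negative for $x\le0$. The first three form a positive quadratic, since $201^2<4\cdot45\cdot270$. Hence $D_2>0$ on $(-\frac12,1]$.

\end{document}
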